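\documentclass[twocolumn,showpacs,aps,prb,amsmath]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}

\title{Vogel-Fulcher freezing and relaxation spectrum of breathing polar nanoregions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Vogel-Fulcher law is derived from the equations of motion of a polar
nanoregion (PNR) of variable volume coupled to randomly placed polarizable
dipoles. No percolation exponent and no relation between barrier and volume
are assumed. For any monotone, square-integrable profile of the PNR field,
$(T-T_0)\ln(\tau/\tau_0)$ is proved to converge in distribution to a finite
positive limit. The normalized susceptibility becomes a function of
$(T-T_0)\ln(1/\omega\tau_0)$, and its peak shifts with the Vogel-Fulcher
exponent. For a sharply bounded PNR the spectrum is found in closed form.
\end{abstract}
\pacs{77.22.Gm, 77.84.Dy, 05.40.-a}
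\maketitle

Relaxor ferroelectrics such as PbMg$_{1/3}$Nb$_{2/3}$O$_3$ (PMN) are
recognized by a broad permittivity peak whose position $T_m$ depends on the
measuring frequency $\omega$. Their slow response is attributed to polar
nanoregions (PNRs), which appear below the Burns temperature $T_d$. Both the
time $1/\omega$ associated with $T_m$ and the longest time in the relaxation
spectrum follow the Vogel-Fulcher (VF) law,\cite{VJCW,GT1}
\begin{equation}
\tau=\tau_0\exp[U/k(T-T_0)].
\label{VF}
\end{equation}
These are separate facts, since a VF shift of the peak can occur without any
freezing.\cite{Tag} A theory should account for both, and also for the width
of the spectrum.

Vugmeister and Rabitz\cite{VR} reproduced the measured dispersion by
postulating Eq.~(\ref{VF}) with a temperature independent distribution of
$U$. Glazounov and Tagantsev\cite{GT2} attributed the response to
``breathing'' of the PNR boundaries. Atomistic simulations have examined the
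percolation of PNRs\cite{Pro} and the response at gigahertz
frequencies,\cite{Cai} but cannot follow a diverging time scale.

The work closest to ours is that of Pirc and Blinc.\cite{PB} They let the
polarization clouds of the PNRs percolate and obtained Eq.~(\ref{VF}) in
three further steps. The mean cluster volume was given the mean field
exponent $\gamma=1$, the barrier was taken proportional to the volume
following N\'eel, and the cluster distribution was replaced by its mean.
These steps are not controlled. Ordinary percolation in three dimensions has
$\gamma\simeq1.8$. Even in mean field theory a typical cluster stays finite
at the threshold $T_p$, while the cutoff volume grows as
$(T-T_p)^{-2}$.\cite{SA} With N\'eel's rule, therefore, neither the typical
nor the cutoff relaxation time obeys Eq.~(\ref{VF}).

Our aim is a derivation that needs none of these steps and that also yields
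the dielectric response. We keep the polarization cloud and the polarizable
medium of Ref.~\onlinecite{PB}, but let the core of the PNR change its
volume. For this model we prove the VF law for the relaxation time
[Eq.~(\ref{main})], the scaling form postulated in Ref.~\onlinecite{VR}
[Eq.~(\ref{scal})], and the VF shift of the peak [Eq.~(\ref{peak})]. In one
case the spectrum is obtained explicitly [Eqs.~(\ref{tail}) and (\ref{Phi})].

Several ingredients are known from other problems. Self-trapping in a
fluctuating medium is the idea behind Krivoglaz's fluctuons.\cite{Kri} That
a bulk term competing with a term of order $\sqrt{V}$ in the volume gives
the VF exponent is the scaling argument of Kirkpatrick, Thirumalai, and
Wolynes.\cite{KTW} The product of the bias and the logarithm of time is the
familiar scaling variable of diffusion in a Brownian
potential,\cite{BCGL,LMF} a problem that also describes DNA
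unzipping.\cite{LN} Here the landscape is derived from a Hamiltonian, it is
in general not Brownian, and the dynamics of all the dipoles is retained.

Let us consider dilute, independent, uniaxial PNRs of concentration $n$,
each with a fixed center. The state of a core is an integer $x$. The core is
a sphere of volume $v|x|$ with dipole moment $p_1x$, and it costs an energy
$A|x|$, where $A>0$. The medium consists of dipoles $p_i$ at quenched Poisson
positions $r_i$. The numbers $u_i=4\pi r_i^3/3v$ then form a Poisson process
on $(0,\infty)$, whose intensity we call $\nu$. The core produces the local
fields
\begin{equation}
E_i(x)=E_0\,{\rm sgn}(x)\sqrt{g(u_i/|x|)},\qquad E_i(0)=0.
\end{equation}
The profile $g\ge0$ may be any nonincreasing, left-continuous function with
$g(0^+)=1$ and $I=\int_0^\infty g(y)\,dy<\infty$. The $r^{-3}$ cloud of
Ref.~\onlinecite{PB} is $g(y)=\min(1,y^{-2})$, with $I=2$. A field confined
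to the core is $g(y)=1$ for $y\le1$ and $0$ otherwise, with $I=1$. The
effective Hamiltonian is
\begin{equation}
{\cal H}=A|x|+\sum_i\Big[\frac{p_i^2}{2\alpha}-p_iE_i(x)\Big],
\label{Ham}
\end{equation}
with the polarizability $\alpha=\mu^2/kT$ of Ref.~\onlinecite{PB}.

At given $x$ the $p_i$ are independent Gaussian variables with mean
$\alpha E_i(x)$ and variance $\alpha kT$. We call their joint law $G_x$.
Integrating them out gives the probability $\pi_x\propto e^{-F(|x|)}$ of the
core state, where
\begin{equation}
F(j)=\frac{Aj}{kT}-\theta S(j),\qquad S(j)=\sum_i g(u_i/j),
\end{equation}
and $S(0)=0$. Here $\theta=\alpha E_0^2/2kT=(T_d^*/T)^2$, and
$T_d^*=\mu E_0/\sqrt2k$ is the temperature that Pirc and Blinc estimate to be
of order $T_d$.

Each dipole performs overdamped Langevin motion with relaxation time
$\tau_1$. The core jumps from $x$ to $x\pm1$, at fixed $p_i$, with the
Metropolis rate $\tau_0^{-1}\min(1,e^{-\Delta{\cal H}/kT})$. Let $\cal L$ be
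the generator, $\langle\cdots\rangle$ the thermal average, and
$\|f\|^2=\langle f^2\rangle$. For an observable $f=f_x(p)$, the Dirichlet
form $D(f)=-\langle f{\cal L}f\rangle$ is
\begin{align}
D(f)={}&\frac1{\tau_0}\sum_x\int(f_{x+1}-f_x)^2\,dM_x\nonumber\\
&+\frac{\alpha kT}{\tau_1}\sum_x\pi_x\int|\nabla_pf_x|^2\,dG_x,
\label{Dir}
\end{align}
where $M_x=\min(\pi_xG_x,\pi_{x+1}G_{x+1})$. This is a bounded form plus an
Ornstein-Uhlenbeck form, so it defines the dynamics for infinitely many
dipoles.

Let $\rho_f(d\lambda)$ be the spectral measure of $-{\cal L}$ for the
observable $f$, i.e., its spectrum of relaxation rates $\lambda=1/\tau$. It
has mass $\|f\|^2$ and first moment $D(f)$. By the fluctuation-dissipation
theorem the cores contribute the susceptibility
\begin{equation}
\chi(\omega,T)=\frac{np_1^2}{\epsilon_0kT}\,
\overline{\int\frac{\lambda}{\lambda+i\omega}\,\rho_x(d\lambda)},
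\label{chi}
\end{equation}
where the bar denotes the average over the positions $r_i$.

We first determine the landscape $F$. Since $\overline{S(j)}=\nu Ij$, the
mean polarization energy is proportional to the core volume, just like the
cost $Aj$. The two cancel at
\begin{equation}
T_0=k\nu I\,T_d^{*2}/A .
\end{equation}
Thus $F(j)=\delta j-\theta W(j)$, with $\delta=\theta\nu I(T-T_0)/T_0$ and
$W=S-\overline S$. The bias and the fluctuation balance at the size
$N=\theta^2\nu/\delta^2$, where both are of the order of
\begin{equation}
\Lambda=N\delta=\frac{T_0^2}{T^2}\,\frac{U_0}{k(T-T_0)},
\qquad U_0=\frac{kT_d^{*2}}{IT_0}.
\label{Lam}
\end{equation}
Note that $N=\Lambda^2/\theta^2\nu$. From now on $T_0<T\le T_1$ for some
fixed $T_1$, limits refer to $T\downarrow T_0$, and $C$ denotes constants
independent of $T$.

Let $X(u)$ be the number of points $u_i\le u$ minus its mean $\nu u$. Since
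$|dg|$ is a probability measure with mean $I$, and
$W(j)=\int X(jz)\,|dg(z)|$, the inequalities of Minkowski and Doob give
\begin{align}
\Big(\overline{\sup_{j\le J}W(j)^8}\Big)^{1/8}
&\le C\int\sqrt{1+Jz}\;|dg(z)|\nonumber\\
&\le C\sqrt{1+IJ}.
\label{Doob}
\end{align}
The same estimate shows that large $z$ contribute uniformly little to
$W(Nt)/\sqrt N$ for bounded $t$. By Donsker's theorem, $X(Nu)/\sqrt{\nu N}$
converges to a standard Brownian motion $B(u)$. It follows that
\begin{equation}
\frac{F(Nt)}{\Lambda}=t-\frac{W(Nt)}{\sqrt{\nu N}}\;\to\;Z(t)=t-Y(t)
\label{Z}
\end{equation}
in distribution, uniformly on bounded intervals. Here
$Y(t)=\int B(tz)\,|dg(z)|=\int_0^\infty g(u/t)\,dB(u)$ is a continuous
Gaussian process that depends on $g$ alone.

To control large cores, let $R$ be the largest integer $j$ with
$F(j)\le\delta j/2$. Apply Markov's inequality and Eq.~(\ref{Doob}) to each
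interval $2^lrN<j\le2^{l+1}rN$ and sum over $l\ge0$. For $r\ge1$ this gives
\begin{equation}
{\rm Prob}(R>rN)\le Cr^{-4}.
\label{R}
\end{equation}
The partition sum is at least $e^{-F(0)}=1$, so
$\langle x^2\rangle\le R^2+C\delta^{-3}\le R^2+CN^2$. Hence
$\langle x^2\rangle/N^2$ is uniformly integrable over the disorder. By
Skorokhod's theorem we may pass to subsequences and couple the disorder at
different temperatures, so that Eq.~(\ref{Z}) holds almost surely and $R/N$
stays bounded. We use this coupling below.

The process $Z$ attains its minimum, because $Z(t)\ge t/2$ for large $t$.
The functions $\sqrt u\,g(u/t)$ with distinct $t>0$ are linearly
independent. Indeed, in the variable $\ln u$ they are multiples of translates
of one nonzero square-integrable function, and the claim follows by Fourier
transformation. The values of $Y$ at distinct $t>0$ therefore have a bounded
joint density. A continuous Gaussian process whose increments all have
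nonzero variance almost surely has at most one minimizer,\cite{KP} so $Z$ has
a unique minimizer $t_*$.

The minimum is negative. The process $Y(t)/\sqrt t$ is stationary in $\ln t$,
with a correlation that decays to zero. At any $m$ sufficiently small and
widely separated values of $t$, the events $Z(t)<0$ are thus as close as we
wish to independent events of probability $1/2$. Letting $m\to\infty$ gives
$Z(t_*)<0$ almost surely. Consequently $t_*>0$, and the barrier
\begin{equation}
H=\max_{0\le t\le t_*}Z(t)-Z(t_*)
\label{H}
\end{equation}
satisfies $0<H<\infty$ almost surely.

For $0<\eta<t_*$, let $\Omega$ be the set of $x$ with
$\big||x|/N-t_*\big|\le\eta$. A state outside $\Omega$ with $|x|\le R$ has
$\pi_x\le e^{-c\Lambda}$, where $c>0$ depends on $Z$ and $\eta$. There are
only $O(\Lambda^2)$ such states. For $|x|>R$ we have
$\pi_x\le e^{-c\Lambda-\delta|x|/2}$, since $Z(t_*)<0$. The contribution of
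the complement of $\Omega$ to $\langle1+x^2\rangle$ therefore vanishes. As
$\eta$ is arbitrary,
\begin{equation}
\|x/Nt_*-s\|\to0,\qquad s={\rm sgn}(x).
\label{loc}
\end{equation}
The PNR is thus trapped at the size $Nt_*$ with either orientation. The
measures $\rho_f$ and $\rho_{f'}$ differ on any set by at most
$\|f-f'\|(\|f\|+\|f'\|)$, so it suffices to locate the spectrum of $s$. We
compare it with the frequency $\omega=\tau_0^{-1}e^{-h\Lambda}$.

Suppose first that $h<H$. Let $t_1<t_*$ be a point at which the maximum in
Eq.~(\ref{H}) is reached, and let $j_1$ be the integer part of $Nt_1$. Take
$f=s$ for $|x|>j_1$ and $f=0$ otherwise. Then $\|f-s\|\to0$, and only two
bonds contribute to Eq.~(\ref{Dir}):
\begin{equation}
D(f)\le2\pi_{j_1}/\tau_0\le\tau_0^{-1}e^{-[H+o(1)]\Lambda}.
\end{equation}
The weight of $\rho_f$ on $\lambda>\omega$ is at most $D(f)/\omega\to0$.
Hence $\rho_s(\lambda>\omega)\to0$.

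Suppose next that $h>H$. We must show that the dipoles create no additional
slow modes. Put $f=\omega(\omega-{\cal L})^{-1}s$. The spectral theorem gives
\begin{equation}
\|f\|\le1,\quad D(f)\le\omega,\quad
\rho_s(\lambda\le\omega)\le2\langle sf\rangle .
\label{res}
\end{equation}
We estimate the conditional means $a_x=\int f_x\,dG_x$, in the manner of
decomposition bounds for Markov chains.\cite{JSTV} Since $f$ is odd under
$(x,p)\to(-x,-p)$, we have $a_{-x}=-a_x$ and $a_0=0$. The Gaussian Poincar\'e
inequality, ${\rm Var}_{G_x}f_x\le\alpha kT\int|\nabla_pf_x|^2dG_x$, gives
$\sum_x\pi_x{\rm Var}_{G_x}f_x\le\tau_1D(f)$. Now write
\[
a_{j+1}-a_j=(a_{j+1}-f_{j+1})+(f_{j+1}-f_j)+(f_j-a_j),
\]
square, and integrate against $M_j$. If $c_j$ is the total mass of $M_j$, we
obtain
\begin{equation}
c_j(a_{j+1}-a_j)^2\le3(\tau_0+\tau_1)\,\omega .
\label{step}
\end{equation}

A lower bound on $c_j$ follows from the Schwarz inequality,
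$\int\min(dG_j,dG_{j+1})\ge\frac12(\int\sqrt{dG_jdG_{j+1}})^2$. For our
Gaussians the squared integral equals
$\exp\{-\alpha\sum_i[E_i(j+1)-E_i(j)]^2/4kT\}$. Because $g$ is monotone, the
sum is at most $E_0^2[S(j+1)-S(j)]$ for $j\ge0$. Thus
\begin{equation}
c_j\ge\tfrac12\min(\pi_j,\pi_{j+1})\,e^{-\theta[S(j+1)-S(j)]/2}.
\label{cj}
\end{equation}
The limit in Eq.~(\ref{Z}) is continuous, so $S(j+1)-S(j)=o(\Lambda)$
uniformly for $j=O(N)$.

Choose $\eta$ so small that $Z-Z(t_*)\le H$ on all of $[0,t_*+\eta]$. For
$j\in\Omega$ and $0\le l<j$, Eq.~(\ref{cj}) then gives
$\pi_j/c_l\le e^{[H+o(1)]\Lambda}$. Adding the increments in
Eq.~(\ref{step}), starting from $a_0=0$, we find
\begin{equation}
\sum_{x\in\Omega}\pi_xa_x^2\le
O(N^3)\Big(1+\frac{\tau_1}{\tau_0}\Big)e^{[H-h+o(1)]\Lambda}\to0 .
\end{equation}
The part of $\langle sf\rangle$ that comes from $\Omega$ is at most the
square root of this sum. The rest is at most
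$(\sum_{x\notin\Omega}\pi_x)^{1/2}\to0$. By Eq.~(\ref{res}),
$\rho_s(\lambda\le\omega)\to0$.

The two bounds prove our main result. \emph{As $T\downarrow T_0$, all but a
vanishing fraction of the spectral weight of the PNR moment lies at
relaxation times}
\begin{equation}
\tau=\tau_0\exp\Big\{\frac{[H+o(1)]\,U_0}{k(T-T_0)}\Big\}.
\label{main}
\end{equation}
More precisely, the distribution of $\Lambda^{-1}\ln(\tau/\tau_0)$ under
$\rho_x/\langle x^2\rangle$ converges in law to a point mass at $H$. This is
Eq.~(\ref{VF}) with $U=HU_0$, and it describes the typical PNR. The law of
$H$ depends only on the profile $g$. The barrier grows as the square root of
the volume, in contrast with N\'eel's rule.

We now turn to the susceptibility. Put $L=\ln(1/\omega\tau_0)$ and define
\begin{equation}
\Phi(h)=\overline{t_*^2\,{\bf1}(H\le h)} .
\end{equation}
Let $L/\Lambda\to h$, where $h$ is a continuity point of $\Phi$. By
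Eqs.~(\ref{loc}) and (\ref{main}), the integral in Eq.~(\ref{chi}) divided by
$N^2$ tends to $t_*^2$ if $H<h$ and to zero if $H>h$. Uniform integrability
allows us to average over the disorder. Hence $\Phi(\infty)<\infty$, and
\begin{equation}
\chi(0,T)\sim\frac{np_1^2N^2}{\epsilon_0kT}\,\Phi(\infty),\qquad
\frac{\chi(\omega,T)}{\chi(0,T)}\to\frac{\Phi(h)}{\Phi(\infty)}.
\label{scal}
\end{equation}
The scaling variable is $h\simeq k(T-T_0)L/U_0$. This is the form assumed in
Ref.~\onlinecite{VR}, with the distribution of $U$ now fixed by the model.

At fixed frequency $N\propto L^2/h^2$. The real part $\chi'$, divided by
$L^4$, therefore tends to a constant $C_0$ times $\Psi(h)=\Phi(h)/h^4$.
Clearly $\Psi\to0$ as $h\to\infty$. The same is true as $h\to0$. To see this,
note that $H\le h$ implies $|Z|\le h$ on $[0,t_*]$. If also $t_*>rh^2$, then
the six variables $Y(lrh^2/6)/(h\sqrt r)$, $l=1,\dots,6$, lie in a cube of
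side $2/\sqrt r$. Their joint density is bounded and independent of $r$ and
$h$, so this event has probability at most $Cr^{-3}$. Since $H>0$, dominated
convergence gives
\[
\Psi(h)=\int_0^\infty2r\,{\rm Prob}(t_*>rh^2,\,H\le h)\,dr\to0 .
\]
As $\Phi$ is nondecreasing and right-continuous, the maximizers of $\Psi$
form a nonempty compact subset of $(0,\infty)$.

Fix any $h_0>0$ below this set. Let $T_m$ maximize $\chi'$, up to a factor
$1+o(1)$ as $\omega\to0$, among the temperatures $T\le T_1$ with
$L/\Lambda\ge h_0$. The bound $\overline{\langle x^2\rangle}\le CN^2$ gives
$\chi'/L^4\le C(\Lambda/L)^4$, so $L/\Lambda(T_m)$ stays bounded. Let $h'$ be
one of its limit points. Since $\chi'$ decreases with $\omega$,
Eq.~(\ref{scal}) at continuity points just above $h'$ shows that the peak
value of $\chi'/L^4$ is asymptotically at most $C_0\Psi(h')$. Continuity
points just above a maximizer show that it is at least $C_0\max\Psi$.
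\emph{Every limit point of $k(T_m-T_0)L/U_0$ is therefore a maximizer of
$\Psi$.} In particular, $T_m-T_0$ is of exact order $1/L$ for every profile.
When the maximizer $h_*$ is unique,
\begin{equation}
\frac1\omega=\tau_0\exp\Big\{\frac{[h_*+o(1)]\,U_0}{k(T_m-T_0)}\Big\},
\label{peak}
\end{equation}
with the same $T_0$ as in Eq.~(\ref{main}).

Explicit results follow when the field is confined to the core, for then
$Z(t)=t-B(t)$. By Williams' decomposition,\cite{Wil} the depth $m=-Z(t_*)$
has the density $2e^{-2m}$. Given $m$, the path up to $t_*$ is a Brownian
motion with drift $-1$, stopped when it first reaches $-m$. The event
$H\le h$ means that $m\le h$ and that this path stays below $h-m$. The
Laplace transform of the exit time, restricted to this event,
is\cite{BS} $e^m\sinh[\kappa(h-m)]/\sinh(\kappa h)$, where
$\kappa=\sqrt{1+2\xi}$. Integration over $m$ gives
\begin{equation}
\overline{e^{-\xi t_*}{\bf1}(H\le h)}=
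\frac1\xi\Big[\kappa\,\frac{\cosh\kappa h-e^{-h}}{\sinh\kappa h}-1\Big].
\end{equation}
Put $y=2h$. The limit $\xi\to0$ yields the fraction of PNRs that are frozen
at the frequency $\omega$,
\begin{equation}
b\equiv{\rm Prob}(H>h)=\frac{y}{e^y-1},
\label{tail}
\end{equation}
so that $\overline H=\pi^2/12$. The second derivative at $\xi=0$ yields
\begin{equation}
\Phi=1+b-\tfrac7{12}y^2b-\tfrac52yb^2-2b^3 .
\label{Phi}
\end{equation}
This function rises from $h^5/15$ at small $h$ to $\Phi(\infty)=1$. For large
$y$, Eq.~(\ref{tail}) is, up to a logarithm, a power of $\omega\tau_0$. Its
exponent $2k(T-T_0)/U_0$ vanishes at the freezing temperature.

In this case the maximizer of $\Psi$ is unique. Consider the entire function
$Q(y)=y^5(e^y-1)^4\,d(\Phi/y^4)/dy=\sum_lq_ly^l/l!$. Its coefficients vanish
for $l\le8$, because $\Phi\sim y^5/480$. For $l\ge9$, with
$l_m=l(l-1)\cdots(l-m+1)$, Eq.~(\ref{Phi}) gives
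\begin{align*}
q_l={}&-4^{l+1}+3^l\big(16-l-\tfrac19l_2+\tfrac7{972}\,l\,l_3\big)\\
&+2^l\big(-24+\tfrac92l+\tfrac12l_2+\tfrac3{32}l_3+\tfrac{23}{96}l_4\big)\\
&+\big(16-9l-l_2-\tfrac54l_3+\tfrac{19}{12}l_4\big).
\end{align*}
The values $q_9,\dots,q_{13}$ are $756$, $11400$, $88440$, $421344$, and
$791076$, while $q_{14}$ and $q_{15}$ are negative. For $l\ge15$ each of the
three positive terms grows by a factor less than $4$ when $l$ increases by
one. Hence $q_l<0$ for all $l\ge14$. The ratio $Q/y^{13}$ is then strictly
decreasing, and $\Psi$ has a single stationary point. Since $\Psi(1)$ exceeds
both $\Psi(0.9)$ and $\Psi(1.1)$, Eq.~(\ref{peak}) holds with
$0.9<h_*<1.1$.

The energy $U_0$ in Eq.~(\ref{Lam}) is fixed by $T_d^*$, $T_0$, and the
profile, without an anisotropy constant. For PMN we take $T_d^*\sim600$~K and
$T_0=217$~K.\cite{PB} This gives $U_0/k\sim830$~K for the $r^{-3}$ cloud and
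$1660$~K for the confined field, to be compared with the measured
$U/k=911$~K.\cite{PB} Only the order of magnitude is significant. We have not
computed $h_*$ for the $r^{-3}$ cloud, and at $\Lambda\sim25$ these
parameters put only $\nu N\sim10$ dipoles in the core.

It should be stressed that our results concern the Hamiltonian (\ref{Ham}).
They replace the percolation mechanism and do not justify it. The model has a
spherical core and no wall energy. A wall term $w|x|^{2/3}$ with $w\ge0$ only
raises $F$, and it drops out of Eq.~(\ref{Z}) if $wN^{2/3}\ll\Lambda$.
Equations (\ref{main}) and (\ref{scal}) therefore persist in the joint limit
$1\ll\Lambda\ll(\theta^2\nu)^2/w^3$. At fixed $w>0$ the VF law is thus
expected only as an intermediate regime.

Random fields and interactions between PNRs have been left out, although
experiments indicate that interactions matter.\cite{Del} The static response
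in Eq.~(\ref{scal}) grows as $(T-T_0)^{-4}$, much faster than in PMN, so the
normalized spectrum is the appropriate quantity to test. Below $T_0$ an
isolated core grows without bound and would be stopped by its neighbors. We
make no claim about that regime, or about the position of further maxima of
$\chi'$ at $T-T_0\ll U_0/kL$.

In conclusion, the VF law has been obtained from the stochastic dynamics of a
PNR and its polarizable surroundings. The mean free energy per unit volume
vanishes linearly at $T_0$, while its quenched fluctuation grows as the
square root of the volume. The PNR is therefore trapped at a volume of order
$(T-T_0)^{-2}$, behind a barrier of order $(T-T_0)^{-1}$. The freezing of the
spectrum, its scaling form, and the shift of the permittivity peak all follow
from this mechanism, with one common freezing temperature.

\end{document}
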